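\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true,colorlinks,citecolor=magenta,linkcolor=blue,urlcolor=magenta]{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\heat}{(\partial_t-\mathcal{L})}
\newcommand{\bn}{\overline{\nabla}}

\begin{document}
\title[A short proof of contraction in hyperbolic space]{A short proof that positively curved hypersurfaces in hyperbolic space contract to round points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
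We give a short proof of the theorem of Luo, Wei and Zhou on contracting curvature flows of hypersurfaces with positive sectional curvature in $\HH$. If $F$ is the speed and $\kappa_1\le\kappa_2$ are the two smallest principal curvatures, we show that the minimum of $(\kappa_1-\kappa_2^{-1})/F$ is nondecreasing. This one quantity yields the preservation of positive sectional curvature, the pinching estimate and the roundness of the final point. The proof works for all $n\ge2$ and needs no concavity of the speed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M^n$ be a closed connected manifold and $X_0:M\to\HH$ a smooth embedding. This paper concerns the flow
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=-F\nu,\qquad X(\cdot,0)=X_0,
\end{equation}
in which $\nu$ is the outward unit normal of $M_t=X(M,t)$ and $F$ is a symmetric function of the principal curvatures $\kappa_1\le\dots\le\kappa_n$.

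In Euclidean space, convex hypersurfaces shrink to round points under the mean curvature flow, as Huisken \cite{Hui84} showed. Chow \cite{Chow85} and Andrews \cite{And94,And07} reached the same conclusion for many other speeds of degree one, and Gerhardt \cite{Ger15} treated the sphere. In hyperbolic space the results depend on the notion of convexity. Andrews \cite{And94b} and Yu \cite{Yu16} studied fully nonlinear flows under the condition $\kappa_1>1$. For the mean curvature flow, Huisken \cite{Hui86} needed only $\kappa_1H>n$, and Andrews and Chen \cite{AC17} only positive Ricci curvature. Positive sectional curvature corresponds to $\kappa_1\kappa_2>1$. Andrews, Chen and Wei \cite{ACW21} proved that it persists along volume preserving flows with speeds in the following class.

\begin{assumption}\label{ass}
The function $F$ is smooth, positive and symmetric on the cone $\Gamma_+=(0,\infty)^n$, and
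\begin{enumerate}
\item[(i)] $F$ is strictly increasing in each argument and homogeneous of degree one, with $F(1,\dots,1)=1$;
\item[(ii)] its partial derivatives $\dot F^k$, $\ddot F^{kl}$ satisfy, for every $y\in\mathbb R^n$,
\begin{equation}\label{logconvex}
\sum_{k,l}\ddot F^{kl}y_ky_l\ge\frac1F\Big(\sum_k\dot F^ky_k\Big)^2-\sum_k\frac{\dot F^k}{\kappa_k}y_k^2 .
\end{equation}
\end{enumerate}
\end{assumption}

Luo, Wei and Zhou \cite{LWZ26} proved that for such speeds and $n\ge3$, the flow \eqref{flow} keeps the sectional curvature positive and contracts the hypersurface to a point. They showed that the point is round if $F$ is also strictly concave or equal to $H/n$. We give a simpler proof of their theorem, which makes this last hypothesis unnecessary and includes surfaces.

\begin{theorem}\label{main}
Let $n\ge2$, let $F$ satisfy Assumption \ref{ass}, and suppose that $M_0$ has positive sectional curvature. Then \eqref{flow} has a unique smooth solution on a maximal interval $[0,T)$, and $T<\infty$. Every $M_t$ has positive sectional curvature, and $M_t$ contracts to a point $p\in\HH$ as $t\to T$.

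Moreover, let $u(\cdot,t):\Sn\to(0,\infty)$ be the radial function of $M_t$ in geodesic polar coordinates about $p$, and let $\Theta(t,T)$ be the radius of the spherical solution that vanishes at time $T$. Then $u(\cdot,t)/\Theta(t,T)\to1$ in $C^\infty(\Sn)$ as $t\to T$.
\end{theorem}

Condition \eqref{logconvex} says that $\log F$ is convex in the variables $\log\kappa_i$. Since the logarithm of a sum of exponentials of linear functions is convex, we obtain the following cases. Here $E_k$ is the normalized $k$th elementary symmetric function.

\begin{corollary}
If $F=E_k^{1/k}$ with $1\le k\le n$, or $F=(\frac1n\sum_i\kappa_i^r)^{1/r}$ with $r>0$, then \eqref{flow} contracts every closed hypersurface of positive sectional curvature in $\HH$, $n\ge2$, to a round point.
\end{corollary}

\begin{remark}
The roundness statement of \cite{LWZ26} does not cover $r>1$. For $n=2$, the speeds $E_1$ and $E_2^{1/2}$ were treated in \cite{AC17} and \cite{HLWZ20} respectively.
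\end{remark}

The proof in \cite{LWZ26} takes the preservation of $\kappa_1\kappa_2>1$ from the argument of \cite{ACW21}. It obtains pinching from a maximum principle for $\kappa_1\kappa_2-1-\varepsilon F^2$ on the frame bundle, and for roundness it refers to the Stampacchia iteration and the subsequent estimates of \cite{Hui84,Ger15,Yu16}. We base all three steps on one differential inequality (Lemma \ref{key}) for
\[
\lambda=\kappa_1-\frac1{\kappa_2}.
\]
It shows that $\min_{M_t}\lambda/F$ is nondecreasing, which gives positive sectional curvature and pinching at once. On a blow-up limit $\lambda/F$ becomes $\kappa_1/F$ and its minimum is constant in time, so the same inequality forces the limit to be a sphere. The inequality comes from two explicit test vectors, and its gradient terms are controlled by the convexity of $x\mapsto x^2$. The test vectors involve no differences of principal curvatures, so repeated eigenvalues need no separate discussion. They do need one in \cite{LWZ26}, and in the later treatment of $\kappa_1\kappa_2-1$ by lower supports in \cite{LWZZ26}.

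Several ideas come from earlier work. The Euclidean estimate $\kappa_1\ge\varepsilon F$ is due to Andrews, McCoy and Zheng \cite[Lemma 11]{AMZ13}, and tilting a test vector by $h^{-1}\nabla h$ goes back to Andrews \cite[\S3]{And07}. The algebraic facts behind Lemma \ref{algebra}, and the grouping of the zero order terms in Lemma \ref{key}, can be found in \cite{ACW21,LWZ26}. We use the Klein model as in \cite{AW18}, and bound the speed from above by Tso's method \cite{Tso85}. The identification of a blow-up limit through the strong maximum principle and a gradient term follows Andrews and Langford \cite{AL16}. Besides standard formulas, Hadamard's theorem, short time existence and comparison with spheres, we quote only Theorems \ref{radii} and \ref{EK} below. The argument of \cite{LWZ26} also relies on both.

Section \ref{sec2} fixes notation and states the quoted results. Section \ref{sec3} contains what we need about $F$. The monotonicity is proved in Section \ref{sec4}, and Theorem \ref{main} in Section \ref{sec5}.

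\section{Preliminaries}\label{sec2}

\subsection{Symmetric functions}
We also regard $F$ as a smooth function of positive definite symmetric matrices, through their eigenvalues. At $\operatorname{diag}(\kappa)$ its first derivative is $\dot F^{kl}=\dot F^k\delta_{kl}$. If the $\kappa_i$ are distinct, its second derivative in a symmetric direction $B$ is \cite[Theorem 5.1]{And07}
\begin{equation}\label{d2F}
\ddot F(B,B)=\sum_{k,l}\ddot F^{kl}B_{kk}B_{ll}+2\sum_{k<l}\frac{\dot F^k-\dot F^l}{\kappa_k-\kappa_l}B_{kl}^2 .
\end{equation}
We use Euler's identity $\sum_k\dot F^k\kappa_k=F$ freely, and abbreviate
\[
\alpha=\sum_k\dot F^k\kappa_k^2,\qquad\beta=\sum_k\dot F^k .
\]

\subsection{Hypersurfaces in the hyperbolic space}
Write $g$, $\nabla$, $h$ and $\mathcal W$ for the metric, connection, second fundamental form and Weingarten map of a hypersurface. We realize $\HH$ as the hyperboloid in $\mathbb R^{n+1,1}$. The Klein model centered at $(0,1)$ is the parametrization $X=(Y,1)/\sqrt{1-|Y|^2}$ by the Euclidean unit ball. Suppose the Klein image of a hypersurface has Euclidean unit normal $z$ and second fundamental form $\hat h$, and put $s=Y\cdot z$. Then $\nu=(z,s)/\sqrt{1-s^2}$, and differentiating $X$ gives
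\begin{equation}\label{klein}
g=\frac{|dY|^2}{1-|Y|^2}+\frac{(Y\cdot dY)^2}{(1-|Y|^2)^2},\qquad
h=\frac{\hat h}{\mu},\qquad
\langle\partial_tX,\nu\rangle=\frac{\partial_tY\cdot z}{\mu},
\end{equation}
where $\mu=\sqrt{(1-|Y|^2)(1-s^2)}$.

On $M_0$ the Gauss equation gives $\kappa_i\kappa_j>1$ for $i\ne j$. So the principal curvatures never vanish, and they are positive because they are positive where an enclosing sphere touches $M_0$. By \eqref{klein} and Hadamard's theorem, $M_0$ bounds a convex body.

A closed strictly convex hypersurface is described by the support function $s:\Sn\to\mathbb R$ of its Klein image. If $\bn$ is the connection of $\Sn$, then $Y=sz+\bn s$, and the Euclidean Weingarten map is the inverse of $\tau[s]=\bn^2s+sI$. By \eqref{klein},
\begin{equation}\label{W}
\mathcal W\ \text{ is similar to }\ \mu^{-1}\big(P\,\tau[s]\,P\big)^{-1},
\end{equation}
where
\[
P=P(s,\bn s)=\Big(\frac{I}{1-|Y|^2}+\frac{\bn s\otimes\bn s}{(1-|Y|^2)^2}\Big)^{1/2},\qquad|Y|^2=s^2+|\bn s|^2 .
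\]
The matrix $P$ is smooth and positive definite for $|Y|<1$, and $P(0,0)=I$.

\begin{theorem}[{Andrews \cite[Theorem 5.1 and Lemma 5.4]{And94}}]\label{radii}
If a smooth closed strictly convex hypersurface in $\mathbb R^{n+1}$, $n\ge2$, satisfies $\kappa_n\le C_0\kappa_1$ at every point, then the ratio of its outer radius to its inner radius is bounded in terms of $n$ and $C_0$.
\end{theorem}

\subsection{Evolution equations}
Solutions of \eqref{flow} are understood to be strictly convex, so that $F$ is defined. We consider the flow in the space of curvature $-c$, where $c=1$ for $\HH$ and $c=0$ for $\mathbb R^{n+1}$. Let $\mathcal L=\dot F^{kl}\nabla_k\nabla_l$. A frame evolving by $\partial_te_i=F\mathcal We_i$ stays orthonormal, and in such a frame the standard equations \cite{And94b,ACW21} are
\begin{align}
\heat F&=(\alpha-c\beta)F,\label{evF}\\
\heat h_{ij}&=\ddot F(\nabla_ih,\nabla_jh)+(\alpha+c\beta)h_{ij}-2cF\delta_{ij}.\label{evh}
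\end{align}

In $\HH$, let $r$ be the distance from a fixed point $q$, and put $\omega=-\langle X,q\rangle=\cosh r$ and $\chi=-\langle\nu,q\rangle=\sinh r\,\langle\partial_r,\nu\rangle$. From $\nabla^2X=gX-h\nu$, $\nabla\nu=\mathcal W$ and $\partial_t\nu=\nabla F-FX$ we get
\begin{equation}\label{evchi}
\nabla\chi=\mathcal W\nabla\omega,\qquad\heat\omega=-\beta\omega,\qquad\heat\chi=\alpha\chi-2F\omega .
\end{equation}

By \eqref{klein} and \eqref{W}, the flow in $\HH$ is equivalent, up to reparametrization, to
\begin{equation}\label{evs}
\partial_ts=-F\big((P\,\tau[s]\,P)^{-1}\big).
\end{equation}
This scalar equation is strictly parabolic, so it has a unique smooth solution on a maximal interval $[0,T)$. Its right side is concave in $\bn^2s$ by Lemma \ref{algebra}(iii) below. We may therefore use the Evans--Krylov and Schauder estimates in the following form.

\begin{theorem}[{see \cite[\S5.5]{Kry87}, \cite[Chapters IV and XIV]{Lie96}}]\label{EK}
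Let $\mathcal G$ be a smooth function on an open set of $2$-jets over $\Sn$. Suppose that in the Hessian variable $\mathcal G$ has convex domain, is concave, and has positive definite derivative. Let $s$ be a smooth solution of $\partial_ts=\mathcal G(z,s,\bn s,\bn^2s)$ on $\Sn\times[t_1,t_2)$ whose $2$-jets stay in a compact subset $K$ of the domain of $\mathcal G$. Then for $\delta>0$ each derivative of $s$ is bounded on $\Sn\times[t_1+\delta,t_2)$. The bound depends only on the order of the derivative, on $\delta$ and $K$, and on the ellipticity constants and derivative bounds of $\mathcal G$ in a fixed neighbourhood of $K$.
\end{theorem}

\section{Functions satisfying Assumption \ref{ass}}\label{sec3}

\begin{lemma}\label{algebra}
Let $F$ satisfy Assumption \ref{ass} and let $0<\kappa_1\le\dots\le\kappa_n$.
\begin{enumerate}
\item[(i)] $\dot F^k>0$ for all $k$, and $F(\kappa)\ge(\kappa_1\cdots\kappa_n)^{1/n}$.
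\item[(ii)] At $\operatorname{diag}(\kappa)$, every symmetric matrix $B$ satisfies
\[
\ddot F(B,B)+2\sum_{k\ge1,\,l\ge2}\frac{\dot F^k}{\kappa_l}B_{kl}^2
\ge\frac1F\Big(\sum_k\dot F^kB_{kk}\Big)^2-\dot F^1\kappa_1\Big(\frac{B_{11}^2}{\kappa_1^2}-\frac{B_{22}^2}{\kappa_2^2}\Big).
\]
\item[(iii)] The function $R\mapsto F(R^{-1})$ is convex on positive definite matrices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(x)=\log F(e^{x_1},\dots,e^{x_n})$. The difference of the two sides of \eqref{logconvex} at $y_k=\kappa_kv_k$ equals $F\,D^2\Phi(v,v)$, so $\Phi$ is convex. Being also strictly increasing, it has positive partial derivatives $\dot F^k\kappa_k/F$. It lies above its tangent plane at $0$, which is $x\mapsto\frac1n\sum_kx_k$. This proves (i).

For (ii) we may assume by continuity that the $\kappa_i$ are distinct. The monotonicity of $D\Phi$, applied to two points that differ by a transposition, gives $\dot F^k\kappa_k\le\dot F^l\kappa_l$ for $k<l$. Hence
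\[
\frac{\dot F^k-\dot F^l}{\kappa_k-\kappa_l}+\frac{\dot F^k}{\kappa_l}
=\frac{\dot F^k\kappa_k-\dot F^l\kappa_l}{\kappa_l(\kappa_k-\kappa_l)}\ge0 .
\]
So by \eqref{d2F} the off-diagonal entries of $B$ contribute a nonnegative amount to the left side of (ii). By \eqref{logconvex} the diagonal entries contribute at least
\[
\frac1F\Big(\sum_k\dot F^kB_{kk}\Big)^2-\frac{\dot F^1}{\kappa_1}B_{11}^2+\sum_{k\ge2}\frac{\dot F^k}{\kappa_k}B_{kk}^2 .
\]
In the last sum we keep only $k=2$ and use $\dot F^2\kappa_2\ge\dot F^1\kappa_1$.

For (iii), we may assume $R^{-1}=\operatorname{diag}(\kappa)$. The second derivative of $F(R^{-1})$ in a direction $S$ is $\ddot F(B,B)+2\sum_{k,l}\dot F^kB_{kl}^2/\kappa_l$ with $B=R^{-1}SR^{-1}$. The sum now includes the term $k=l=1$, so this is nonnegative by (ii).
\end{proof}

\section{Curvature pinching estimate}\label{sec4}

For $c\in\{0,1\}$ set
\[
\lambda=\kappa_1-\frac c{\kappa_2},\qquad\theta_1=1,\qquad\theta_2=\frac c{\kappa_2^2}.
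\]
A smooth function $\psi$ is a \emph{lower support} for $\lambda$ at $(x_0,t_0)$ if $\psi=\lambda$ at that point and $\psi\le\lambda$ at all nearby points with $t\le t_0$. Here $t_0$ is later than the initial time.

\begin{lemma}\label{key}
Let $F$ satisfy Assumption \ref{ass}, and consider a solution of \eqref{flow} in the space of curvature $-c$. Let $\psi$ be a lower support for $\lambda$ at a point where $\lambda>0$. At this point, in an orthonormal principal frame,
\begin{equation}\label{first}
\nabla_k\psi=\nabla_kh_{11}+\theta_2\nabla_kh_{22}
\end{equation}
and
\begin{equation}\label{second}
\begin{aligned}
\heat\psi-(\alpha-c\beta)\psi\ge{}&\frac{2cF\lambda}{\kappa_2}
+2\lambda\dot F^1\sum_{l\ge2}\frac{(\nabla_lh_{11})^2}{\kappa_l^2}\\
&+\sum_{i=1}^2\theta_i\Big(F(\nabla_i\log F)^2-\dot F^1\kappa_1(\nabla_i\log\psi)^2\Big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
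In this proof $\kappa_i$, $\theta_i$ and $\lambda$ denote the values at the given point $(x_0,t_0)$.

\emph{Step 1: an upper bound at nearby matrices.}
Let $A=\operatorname{diag}(\kappa)+B$ with $B$ symmetric and small. Its two smallest eigenvalues satisfy $0<a_1\le a_2$ and $a_1a_2>c$. For any vectors $\xi,\zeta$ we have $A(\xi,\xi)A(\zeta,\zeta)\ge a_1a_2|\xi\wedge\zeta|^2$, because $a_1a_2$ is the least eigenvalue of $\Lambda^2A$. Thus $2|\xi\wedge\zeta|\le A(\xi,\xi)/(a_1a_2)+A(\zeta,\zeta)$, and
\begin{equation}\label{variational}
\Big(a_1-\frac c{a_2}\Big)|\xi|^2\le\Big(1-\frac c{a_1a_2}\Big)A(\xi,\xi)
\le A(\xi,\xi)+c\big(A(\zeta,\zeta)-2|\xi\wedge\zeta|\big).
\end{equation}
Choose
\[
\xi=e_1-\sum_{l\ge2}\frac{B_{1l}}{\kappa_l}e_l,\qquad
\zeta=\frac1{\kappa_2}\Big(e_2-\sum_{l\ge2}\frac{B_{2l}}{\kappa_l}e_l\Big).
\]
Since $\xi_1=1$ and $\zeta_1=0$, we have $|\xi\wedge\zeta|\ge\zeta_2$. Moreover $|\xi|^2=1+\sum_{l\ge2}B_{1l}^2/\kappa_l^2$ and
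\begin{align*}
A(\xi,\xi)&=\kappa_1+B_{11}-\sum_{l\ge2}\frac{B_{1l}^2}{\kappa_l}+O(|B|^3),\\
A(\zeta,\zeta)-2\zeta_2&=-\frac1{\kappa_2}+\frac1{\kappa_2^2}\Big(B_{22}-\sum_{l\ge2}\frac{B_{2l}^2}{\kappa_l}\Big)+O(|B|^3).
\end{align*}
Dividing \eqref{variational} by $|\xi|^2$ gives
\begin{equation}\label{barrier}
a_1-\frac c{a_2}\le\lambda+\sum_{i=1}^2\theta_i\Big(B_{ii}-\sum_{l\ge2}\frac{B_{il}^2}{\kappa_l}\Big)
-\lambda\sum_{l\ge2}\frac{B_{1l}^2}{\kappa_l^2}+O(|B|^3).
\end{equation}

\emph{Step 2: differentiation.}
Extend the frame by parallel transport along the geodesics from $x_0$ at time $t_0$, and then in time by $\partial_te_i=F\mathcal We_i$. Take $A=(h(e_i,e_j))$. For $t\le t_0$, the right side of \eqref{barrier} is an upper bound for $\psi$ near $(x_0,t_0)$, with equality at that point. Comparing first derivatives there gives \eqref{first} and $\partial_t\psi\ge\sum_i\theta_i\partial_th_{ii}$. Comparing second derivatives along the geodesic in direction $e_k$ gives
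\[
\nabla_k\nabla_k\psi\le\sum_{i=1}^2\theta_i\Big(\nabla_k\nabla_kh_{ii}-2\sum_{l\ge2}\frac{(\nabla_kh_{il})^2}{\kappa_l}\Big)-2\lambda\sum_{l\ge2}\frac{(\nabla_kh_{1l})^2}{\kappa_l^2}.
\]
Multiply by $\dot F^k$ and sum over $k$, keeping the last term only for $k=1$. By \eqref{evh} and the Codazzi equations,
\begin{equation}\label{middle}
\begin{aligned}
\heat\psi\ge{}&\mathcal R+2\lambda\dot F^1\sum_{l\ge2}\frac{(\nabla_lh_{11})^2}{\kappa_l^2}\\
&+\sum_{i=1}^2\theta_i\Big[\ddot F(\nabla_ih,\nabla_ih)+2\sum_{k\ge1,\,l\ge2}\frac{\dot F^k}{\kappa_l}(\nabla_ih_{kl})^2\Big],
\end{aligned}
\end{equation}
where $\mathcal R=(\alpha+c\beta)(\kappa_1+c/\kappa_2)-2cF(1+\theta_2)$.

\emph{Step 3: signs.}
No $\kappa_k$ lies strictly between $\kappa_1$ and $\kappa_2$, so
\[
\mathcal R-(\alpha-c\beta)\lambda=\frac{2c}{\kappa_2}\Big(F\lambda+\sum_k\dot F^k(\kappa_k-\kappa_1)(\kappa_k-\kappa_2)\Big)\ge\frac{2cF\lambda}{\kappa_2}.
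\]
With $\gamma=c/(\kappa_1\kappa_2)\in[0,1)$, equation \eqref{first} reads
\[
\frac{\nabla_ih_{11}}{\kappa_1}=(1-\gamma)\nabla_i\log\psi+\gamma\Big(-\frac{\nabla_ih_{22}}{\kappa_2}\Big).
\]
The right side is a convex combination, and therefore
\[
\frac{(\nabla_ih_{11})^2}{\kappa_1^2}-\frac{(\nabla_ih_{22})^2}{\kappa_2^2}\le(\nabla_i\log\psi)^2 .
\]
By Lemma \ref{algebra}(ii) with $B=\nabla_ih$, the square bracket in \eqref{middle} is then at least $F(\nabla_i\log F)^2-\dot F^1\kappa_1(\nabla_i\log\psi)^2$. This proves \eqref{second}.
\end{proof}

\begin{proposition}\label{pinching}
Under the hypotheses of Theorem \ref{main}, the function
\[
m(t)=\min_{M_t}\frac{\kappa_1-\kappa_2^{-1}}F
\]
is positive and nondecreasing on $[0,T)$. Consequently $M_t$ has positive sectional curvature, $F>1$, and $\kappa_n\le m(0)^{-n}\kappa_1$.
\end{proposition}

\begin{proof}
We have $m(0)>0$. Suppose that $m(t_1)>\varepsilon>0$ and that $m$ later reaches $\varepsilon$. At the first such time, $\psi=\varepsilon F$ is a lower support for $\lambda$ at some point. The left side of \eqref{second} vanishes by \eqref{evF}. The right side is positive, because $c=1$, $\nabla\log\psi=\nabla\log F$ and $F>\dot F^1\kappa_1$. This contradiction proves the first statement.

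In particular $\kappa_1\kappa_2>1$, and so $F>1$ by Lemma \ref{algebra}(i). The same lemma gives $\kappa_1\ge m(0)F\ge m(0)\kappa_1^{1-1/n}\kappa_n^{1/n}$, which is the last statement.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

From now on $C$ denotes a positive constant depending only on $n$, $F$ and $M_0$, and $f_1\asymp f_2$ means $C^{-1}f_2\le f_1\le Cf_2$. By Proposition \ref{pinching}, $\kappa/|\kappa|$ stays in a compact subset of $\Gamma_+$. By homogeneity,
\begin{equation}\label{comparable}
\kappa_i\asymp F,\qquad\dot F^i\asymp1,\qquad\alpha\asymp F^2,\qquad\beta\asymp1 .
\end{equation}

\subsection{Contraction to a point}
The compact convex bodies $\Omega_t$ bounded by $M_t$ are nested, so they have a common point $p$. We center the Klein model at $p$. On $\Omega_0$ the hyperbolic and Euclidean distances are comparable, and $\mu^{\pm1}$ and $P^{\pm1}$ are bounded. So \eqref{W} and \eqref{comparable} give
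\begin{equation}\label{tau}
C^{-1}F^{-1}I\le\tau[s]\le CF^{-1}I .
\end{equation}
Theorem \ref{radii} therefore applies to the Klein images. It shows that the hyperbolic inner and outer radii of $\Omega_t$ satisfy $\rho_-(t)\asymp\rho_+(t)$.

\begin{proposition}\label{point}
The time $T$ is finite and $\Omega_t$ shrinks to $p$ as $t\to T$. Moreover $\rho_\pm(t)\asymp\sqrt{T-t}$ and $F\le C/\sqrt{T-t}$.
\end{proposition}

\begin{proof}
We first show by Tso's argument that
\begin{equation}\label{tso}
F\le C/\rho_-(t)\quad\text{on }M_t .
\end{equation}
Fix $t_1<T$, put $\rho=\rho_-(t_1)$, and define $\omega$ and $\chi$ using the center $q$ of a ball of radius $\rho$ in $\Omega_{t_1}$. By convexity, $\chi\ge\sinh\rho\ge\rho$ for $t\le t_1$. Let $\Lambda$ be the maximum of $F/(2\chi-\rho)$ on $M\times[0,t_1]$. If it is attained at a positive time, then at that point \eqref{evF} and \eqref{evchi} give
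\[
0\le\heat\big(F-\Lambda(2\chi-\rho)\big)=-\beta F+\Lambda(4F\omega-\rho\alpha).
\]
As $\omega\le C$ and $\alpha\asymp F^2$, we get $F\le C/\rho$ there, and so $\Lambda\le C/\rho^2$. If the maximum is attained at $t=0$, then $\Lambda\le C/\rho\le C/\rho^2$ as well. On $M_{t_1}$ we have $\chi\le\sinh(2\rho_+(t_1))\le C\rho$, and \eqref{tso} follows.

The radius of a spherical solution satisfies $\varrho'=-\coth\varrho$, so its remaining lifetime is $\log\cosh\varrho$. Comparison with an enclosing sphere gives $T<\infty$. Suppose that the nonincreasing function $\rho_-$ has a positive lower bound. Then $F$ is bounded by \eqref{tso}, and $F>1$. By \eqref{tau} and Theorem \ref{EK}, the solution of \eqref{evs} extends smoothly to $t=T$ with $\tau[s]>0$. It can then be continued, which contradicts maximality. Hence $\rho_+\le C\rho_-\to0$, and $\Omega_t$ shrinks to $p$.

Comparison with the inscribed and circumscribed spheres of $\Omega_t$ now gives
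\[
\rho_-(t)\le\Theta(t,T)=\operatorname{arcosh}\big(e^{T-t}\big)\le\rho_+(t).
\]
The remaining claims follow from \eqref{tso} and
\begin{equation}\label{Theta}
\lim_{t\to T}\frac{\Theta(t,T)}{\sqrt{2(T-t)}}=1.\qedhere
\end{equation}
\end{proof}

\subsection{Lower bound for the speed}
The matching lower bound is usually obtained from the Krylov--Safonov Harnack inequality. Here the maximum principle is enough.

\begin{lemma}\label{lower}
We have $F\ge C^{-1}/\sqrt{T-t}$.
\end{lemma}

\begin{proof}
Put $\sigma=T-t$, define $\omega$ and $\chi$ using $q=p$, and let $y=|\nabla\omega|^2=\omega^2-1-\chi^2$. By Proposition \ref{point}, $y+\chi^2=\sinh^2r\le C\sigma$. From \eqref{evchi},
\[
\nabla y=2(\omega I-\chi\mathcal W)\nabla\omega,\qquad
\heat y\le-2\beta+4F\omega\chi+2\alpha y .
\]
By \eqref{comparable} there are thus constants $b,\delta>0$ such that
\[
\dot F^{kl}\nabla_ky\nabla_ly\ge by\quad\text{and}\quad\heat y\le-b
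\qquad\text{wherever }F\sqrt\sigma\le\delta .
\]
Fix $N$ with $Nb\ge1+T\sup\beta$, and set $Z=\log(F\sqrt\sigma)-Ny/\sigma$. Suppose that the minimum of $Z$ on $M\times[0,t_1]$ is attained at a point with $t>0$ and $F\sqrt\sigma\le\delta$. There $\nabla\log F=N\nabla y/\sigma$, so
\begin{align*}
0\ge\heat Z&=\alpha-\beta-\frac1{2\sigma}+\frac{N^2}{\sigma^2}\dot F^{kl}\nabla_ky\nabla_ly-\frac N\sigma\heat y-\frac{Ny}{\sigma^2}\\
&\ge\frac{Nb-\beta T-\frac12}{\sigma}+\frac{N(Nb-1)y}{\sigma^2}>0,
\end{align*}
which is impossible. So at the minimum either $t=0$ or $Z\ge\log\delta-CN$. As $t_1<T$ is arbitrary, $\log(F\sqrt\sigma)\ge Z\ge-C$ everywhere.
\end{proof}

\subsection{Convergence of the rescaled flow}
For small $a>0$ let
\[
s_a(z,t)=a^{-1}s(z,T+a^2t),\qquad-T/a^2\le t<0 .
\]
This function solves \eqref{evs} with $P=P(as_a,a\bn s_a)$. By Proposition \ref{point}, Lemma \ref{lower} and \eqref{tau},
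\begin{equation}\label{rescaled}
|s_a|+|\bn s_a|\le C\sqrt{-t},\qquad C^{-1}\sqrt{-t}\,I\le\tau[s_a]\le C\sqrt{-t}\,I .
\end{equation}
So Theorem \ref{EK} applies on compact time intervals, uniformly as $a\to0$. Every sequence $a\to0$ therefore has a subsequence along which $s_a$ converges in $C^\infty_{\rm loc}(\Sn\times(-\infty,0))$. The limit $s_0$ satisfies \eqref{rescaled} and
\begin{equation}\label{limit}
\partial_ts_0=-F\big(\tau[s_0]^{-1}\big).
\end{equation}
It is thus the support function of a closed strictly convex solution of the flow in $\mathbb R^{n+1}$.

\begin{proposition}\label{round}
Every such limit is $s_0=\sqrt{-2t}$.
\end{proposition}

\begin{proof}
By Proposition \ref{pinching} and $\kappa_1\le F$, the function $m(t)$ converges to some $m_*\in(0,1]$ as $t\to T$. Also $1/(\kappa_2F)\le C(T-t)\to0$ on $M_t$. Since $w=\kappa_1/F$ is scale invariant, \eqref{W} shows that on the limit flow
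\begin{equation}\label{constantmin}
\min w(\cdot,t)=m_*\qquad\text{for every }t<0 .
\end{equation}

We now work on the limit flow, parametrized by $\Sn$ so that the motion is normal, and use Lemma \ref{key} with $c=0$. If $\eta$ is a lower support for $w$ at some point, then $\psi=\eta F$ is a lower support for $\kappa_1$. By \eqref{second}, \eqref{evF} and $F>\dot F^1\kappa_1$, at that point
\begin{equation}\label{super}
\heat\eta\ge-C_1\big(|\nabla\eta|+|\nabla\eta|^2\big),
\end{equation}
where $C_1$ is independent of $\eta$ and uniform on compact time intervals.

The strong maximum principle now gives $w\equiv m_*$. Since $w$ need not be smooth, we recall Hopf's barrier argument. If $w\not\equiv m_*$, then $w>m_*$ on $\overline U\times[t_1,t_2]$ for some nonempty open set $U\subset\Sn$ and some $t_1<t_2<0$. Choose a smooth $f:\Sn\to(-1,0)$ whose critical points all lie in $U$; a height function composed with a suitable diffeomorphism will do. Put
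\[
\eta=m_*+\delta(e^{N\phi}-1),\qquad\phi=f+\frac{t-t_1}{t_2-t_1}.
\]
Then $\heat\eta=\delta Ne^{N\phi}\big(\heat\phi-N\dot F^{kl}\nabla_kf\nabla_lf\big)$. Take $N$ large and then $\delta>0$ small, so that for $t\in[t_1,t_2]$ the inequality \eqref{super} fails outside $U$ and $\eta<w$ on $\overline U$. At time $t_1$ we have $\eta<m_*\le w$, and there can be no first point of contact. Hence $w>\eta>m_*$ at time $t_2$, which contradicts \eqref{constantmin}.

Thus $\psi=m_*F=\kappa_1$ is a lower support at every point, and \eqref{first} and \eqref{second} give
\[
0\ge2\kappa_1\dot F^1m_*^2\sum_{l\ge2}\frac{(\nabla_lF)^2}{\kappa_l^2}+(F-\dot F^1\kappa_1)(\nabla_1\log F)^2 .
\]
So $\nabla F=0$, and $\partial_ts_0=-F$ depends only on $t$. Since $s_0\to0$ as $t\to0$ by \eqref{rescaled}, $s_0$ also depends only on $t$. Equation \eqref{limit} becomes $s_0'=-1/s_0$, and $s_0=\sqrt{-2t}$.
\end{proof}

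As the limit is unique, $s_a(\cdot,-\frac12)\to1$ in $C^\infty(\Sn)$ when $a\to0$. Take $a=\sqrt{2(T-t)}$. The Klein image of $M_t$, dilated by $1/a$, is parametrized by $z\mapsto s_a(z,-\frac12)z+\bn s_a(z,-\frac12)$, and this map converges smoothly to the identity of $\Sn$. So the radial function $a^{-1}\tanh u(\cdot,t)$ of the dilated image tends to $1$ in $C^\infty(\Sn)$, and hence so does $a^{-1}u(\cdot,t)$. By \eqref{Theta}, $u(\cdot,t)/\Theta(t,T)\to1$ in $C^\infty(\Sn)$. Together with Propositions \ref{pinching} and \ref{point}, this proves Theorem \ref{main}.\qed

\end{document}
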